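\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\ab}[1][g]{\calA_{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\op}{\operatorname}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\End}{\op{End}}
\newcommand{\Lie}{\op{Lie}}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\Ig}{\op{Ig}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
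\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[On complete subvarieties of codimension $g$ of $\ab$]{On complete subvarieties of codimension $g$ of $\ab$\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Oort conjectured that in characteristic $p$ the locus $V_0$ of abelian varieties of $p$-rank zero is the only complete subvariety of codimension $g$ of the moduli space $\ab$. For $g\ge 8$ and $p$ odd we prove this up to bounded codimension: every such subvariety contains one and the same subvariety of $V_0$, which has codimension at most $8$ in $V_0$ and passes through all superspecial points. We do not prove the full conjecture.
\end{abstract}

\maketitle

\section*{Introduction}
For a quasi-projective variety, the largest dimension of a complete subvariety measures how far it is from being affine. Once this dimension is known, one can ask which complete subvarieties attain it.

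For the moduli space $\ab$ of principally polarized abelian varieties (ppav), van der Geer~\cite{vdg} showed that in any characteristic a complete subvariety has codimension at least $g$, that is, dimension at most
$$
 d_g:=\frac{g(g-1)}{2}\,.
$$
Keel and Sadun~\cite{ks} proved that over $\CC$ this bound is not attained for $g\ge 3$. More recently, Grushevsky, Mondello, Salvati Manni and Tsimerman~\cite{gmst} found the exact maximum over $\CC$, and the subvarieties attaining it. Both proofs are transcendental: the first uses the curvature of the Hodge bundle, and the second the Ax--Schanuel theorem.

In characteristic $p$ the bound is sharp. The locus $V_0\subset\ab$ of abelian varieties of $p$-rank zero is complete~\cite{oort74} and has dimension $d_g$~\cite{no}. The expected counterpart of the theorem of Keel and Sadun is that this is the only example.

\begin{conj}[Oort, see \cite{oort13}]\label{conj:oort}
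In characteristic $p$, and for $g\ge 3$, the only complete subvariety of codimension $g$ of $\ab$ is $V_0$.
\end{conj}

\smallskip
We study this conjecture along the loci of non-simple abelian varieties. The ppav that are related to a product in $\ab[h]\times\ab[g-h]$ by a polarized isogeny of degree prime to $p$ form a countable union of irreducible subvarieties of $\ab$, which we call the \emph{product loci of type $(h,g-h)$}. For $g\ge 8$ we denote by
$$
 \Sigma_g\subset V_0
$$
the Zariski closure of the union of the intersections $V_0\cap P$, where $P$ runs over all product loci with $4\le h\le g-4$.

\begin{thm}[Main theorem]\label{thm:main}
Let $g\ge 8$. Over an algebraically closed field of characteristic $p>2$, every complete subvariety of codimension $g$ of $\ab$ contains $\Sigma_g$. The subvariety $\Sigma_g$ has dimension at least $d_g-8$, and contains all superspecial points of $\ab$.
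\end{thm}

This falls short of Conjecture~\ref{conj:oort}, since $\Sigma_g\ne V_0$; see Remark~\ref{rem:missing} for what is missing. On the other hand, we make no assumption on the $p$-rank, the monodromy or the singularities of the subvariety. We know of no published result which forces such a subvariety even to meet $V_0$, and there is no numerical reason for it to do so: the class of $V_0$ is a multiple of the Hodge class $\lambda_g$, which vanishes on $\ab$. The theorem shows in particular that the statement of Keel and Sadun becomes true in characteristic $p$ once a single point is removed.

\begin{cor}\label{cor:point}
Let $g\ge 8$ and $p>2$, and let $x\in\ab$ be a superspecial point. Then every complete subvariety of $\ab\setminus\{x\}$ has codimension greater than $g$. Moreover, the stack $\ab$ has no smooth complete substack of codimension $g$.
\end{cor}

We deduce the main theorem from the following statement, which says that the conjecture holds on almost every product locus.

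\begin{thm}\label{thm:products}
Let $p>2$ and $4\le h\le g-4$, and let $W\subset\ab$ be an irreducible complete subvariety of codimension $g$ over $\overline\FF_p$. Then $W\cap P=V_0\cap P$, as sets, for all but finitely many product loci $P$ of type $(h,g-h)$.
\end{thm}

\begin{rem}
Intersecting a subvariety of $\ab$ with Hecke translates of a locus of products goes back to Colombo and Pirola~\cite{cp} and Izadi~\cite{izadi}, and is the starting point of~\cite{gmst}. Our substitute for the Ax--Schanuel theorem is the argument of Section~\ref{sec:factors}. Its general shape, namely to show that a formal germ is invariant under a monodromy group, is borrowed from proofs of Ax--Schanuel theorems such as~\cite{mpt}. The way we then exploit this invariance, by combining rigidity with local monodromy, is taken from the work of Chai and Oort and of D'Addezio and van Hoften~\cite{dvh} on the Hecke orbit conjecture.
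\end{rem}

\subsection*{Outline of the paper}
Unless stated otherwise we work over $k=\overline\FF_p$ with $p>2$, and regard $\ab$ as a Deligne--Mumford stack. We write $\ab(N)$ for its cover with symplectic level $N$ structure, where $N$ is prime to $p$. An irreducible complete subvariety of dimension $d_g$ of $\ab$ or $\ab(N)$ will be called \emph{maximal}.

In Section~\ref{sec:foliation} we collect what we need about Oort's foliation and about monodromy. In Section~\ref{sec:products} we show that a maximal subvariety meets almost all product loci, and that it meets them in products of maximal subvarieties. In Section~\ref{sec:monodromy} we show that for $g\ge 4$ maximal subvarieties have full monodromy. The main step is in Section~\ref{sec:factors}, where we prove that the factors of these products almost always have $p$-rank zero. The results stated above are proved in Section~\ref{sec:sigma}, and Section~\ref{sec:further} contains some remarks on what remains open.

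\section{The foliation of $\ab$}\label{sec:foliation}
For an irreducible subvariety $Z\subset\ab$ we denote by $A_Z$ the abelian variety over its geometric generic point. Isogenies between such abelian varieties are understood over a common algebraically closed extension of $k$. By the valuative criterion, the closure of $Z$ in $\ab$ is complete if and only if $A_Z$ has good reduction at every valuation that is trivial on $k$. This property is preserved under isogeny, and is inherited by isogeny factors.

Let $\xi\colon[0,2g]\to\RR$ be a symmetric Newton polygon, and let $N_\xi\subset\ab$ be the locus where the Newton polygon is equal to $\xi$. A \emph{central leaf} is the locus where the polarized $p$-divisible group is geometrically isomorphic to a given one. Central leaves are smooth and closed in $N_\xi$~\cite{oort04}. If $\xi$ is not supersingular, then $N_\xi$ and its central leaves are irreducible, also on $\ab(N)$~\cite{co}. For $g\ge 3$ the locus $V_0$ is the closure of the stratum with slopes $1/g$ and $(g-1)/g$, and is thus irreducible on every $\ab(N)$.

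For $\xi$ not supersingular, Oort~\cite[Thm.~5.3]{oort04} constructs integral $k$-schemes $T$ and $I$ of finite type and a finite surjective morphism
\begin{equation}\label{eq:Phi}
 \Phi\colon T\times I\to N_\xi
\end{equation}
such that the central leaves in $N_\xi$ are precisely the sets $\Phi(T\times\{u\})$. By construction, the pullback of the universal family to $T\times I$ is isogenous to a family pulled back from $T$. The dimensions of $T$ and $I$ are (see~\cite{oort09})
\begin{equation}\label{eq:dimensions}
 c(\xi)=\sum_{x=1}^g\bigl(x-2\xi(x)\bigr)\qquad\text{and}\qquad i(\xi)=\sum_{x=1}^g\lfloor\xi(x)\rfloor\,.
\end{equation}
In particular $i(\xi)$ is at most the dimension $\lfloor g^2/4\rfloor$ of the supersingular locus, which is less than $d_g$ for $g\ge 3$. We denote by $X_\xi$ the minimal principally polarized $p$-divisible group with Newton polygon $\xi$, which is completely slope divisible, and by $C_\xi$ its central leaf.

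\begin{lm}\label{lm:leaf}
Let $\xi$ be a Newton polygon that is not supersingular.
\begin{itemize}
\item[(a)] If $S\subset C_\xi$ is irreducible and has complete closure in $\ab$, then $\dim S\le d_g-i(\xi)$.
\item[(b)] If $W$ is maximal with generic Newton polygon $\xi$, then $W$ contains an irreducible closed subvariety $S\subset C_\xi$ of dimension $d_g-i(\xi)$ such that $A_S$ is isogenous to $A_W$.
\end{itemize}
\end{lm}
\begin{proof}
Choose $u$ with $\Phi(T\times\{u\})=C_\xi$. For an irreducible closed subset $T_0\subset T$, the varieties $\Phi(T_0\times\{u\})$ and $\Phi(T_0\times I)$ have dimensions $\dim T_0$ and $\dim T_0+i(\xi)$, and their generic abelian varieties are isogenous. If the first has complete closure, so does the second, and van der Geer's bound gives (a).

For (b), let $T_0$ be the closure of the projection to $T$ of a component of $\Phi^{-1}(W)$ that dominates $W$. The closure of $\Phi(T_0\times I)$ is irreducible, complete, and contains $W$. It is therefore equal to $W$, and we take $S=\Phi(T_0\times\{u\})$.
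\end{proof}

\begin{lm}\label{lm:descent}
Let $k\subset\Omega_0\subset\Omega$ be algebraically closed fields, and let $C\subset\ab$ be a central leaf. If a point of $C(\Omega)$ is isogenous to an abelian variety defined over $\Omega_0$, then it lies in $C(\Omega_0)$.
\end{lm}
\begin{proof}
Let $A_0\otimes\Omega\to A$ be the isogeny. Both $p$-divisible groups are defined over $\Omega_0$, and homomorphisms of $p$-divisible groups do not change under extension of algebraically closed fields. Hence the kernel of the isogeny is defined over $\Omega_0$, and then so are $A$ and its polarization.
\end{proof}

\smallskip
We now fix a prime $\ell\ne p$. For $Z$ irreducible, let $G(Z)\subset\Sp_{2g}$ be the identity component of the Zariski closure, over $\overline\QQ_\ell$, of the $\ell$-adic monodromy of the normalization of $Z$. We say that $Z$ has \emph{full monodromy} if $G(Z)=\Sp_{2g}$. We will use the following standard facts.
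\begin{itemize}
\item The group $G(Z)$ is semisimple and depends only on the isogeny class of $A_Z$. If $Z'\subset Z$, then specialization gives inclusions $G(Z')\subset G(Z)$ and $\End^0(A_Z)\subset\End^0(A_{Z'})$.
\item An abelian variety with finite $\ell$-adic monodromy over a function field with algebraically closed constant field is geometrically isogenous to a constant one~\cite[\S2]{oort74}.
\item The connected arithmetic monodromy group of a model of $Z$ over a finite field is reductive with derived group $G(Z)$. By Zarhin's theorem~\cite{zarhin} its commutant is $\End^0(A_Z)\otimes\overline\QQ_\ell$.
\end{itemize}

\smallskip
Finally we turn to the $p$-adic structure of the leaf $C$ of a polarized $p$-divisible group $X$. The automorphism group $K_X$ of $X$ is compact and open in $J_X(\QQ_p)$, where $J_X$ is the connected reductive group of self-quasi-isogenies preserving the polarization. After extension of scalars, $J_X$ is the Levi factor of the parabolic subgroup of $\Sp_{2g}$ defined by the slopes. We denote by $\fu_X$ the nilradical of this parabolic, viewed as the part of positive slope of the isocrystal $\mathfrak{sp}_{2g}$. The isomorphisms between $X$ and the $p$-divisible group of the universal family form a pro-\'etale $K_X$-torsor $\Ig$ over the perfection of $C$, the Igusa variety~\cite[\S4.3]{cs}.

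By the Serre--Tate theorem, a point of $\Ig(k)$ identifies the spectrum of the completed local ring of $C$ with a fixed closed subscheme $D_X$ of the deformation space of $X$, on which $K_X$ acts. For $X=X_\xi$ the following description is given in~\cite{dvh}. The perfection of $D_X$ is, $K_X$-equivariantly, a unipotent formal group attached to $\fu_X$. Every Frobenius-stable Lie subalgebra $\fb\subset\fu_X$ determines, and is determined by, a formally smooth closed subscheme $D(\fb)\subset D_X$, whose perfection is the corresponding subgroup. The dimension of $D(\fb)$ is the sum of the slopes of $\fb$. These subschemes are called \emph{Tate-linear}.

\begin{thm}[Chai--Oort, see~\cite{dvh}]\label{thm:rigidity}
Let $X=X_\xi$, and let $\Gamma\subset K_X$ be a closed subgroup such that the action of $\Lie\Gamma$ on $\fu_X$ has no trivial subquotient. Then every integral closed subscheme of $D_X$ that is stable under $\Gamma$ is Tate-linear.
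\end{thm}

\begin{cor}\label{cor:finite}
For $X=X_\xi$ there is a finite set $\calL_X$ of Tate-linear subschemes which contains every integral closed subscheme of $D_X$ whose stabilizer in $K_X$ is Zariski dense in $J_X$.
\end{cor}
\begin{proof}
The stabilizer is closed, and all its open subgroups are Zariski dense in the connected group $J_X$. As the connected center of $J_X$ has only non-zero weights on $\fu_X$, Theorem~\ref{thm:rigidity} applies. Thus the subscheme is $D(\fb)$, with $\fb$ stable under $J_X$. The nilradical of a parabolic is multiplicity free as a representation of the Levi factor, so there are only finitely many such $\fb$.
\end{proof}

\begin{prop}\label{prop:padic}
Let $Z\subset C$ be a smooth connected locally closed subvariety with full monodromy.
\begin{itemize}
\item[(a)] The stabilizer in $K_X$ of a connected component of $\Ig|_Z$ is Zariski dense in $J_X$.
\item[(b)] If $X=X_\xi$ and the completion of $Z$ at some closed point is Tate-linear, then $Z$ is open in $C$.
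\end{itemize}
\end{prop}
\begin{proof}
The connected geometric monodromy group is the same for the $\ell$-adic local system and for the overconvergent $F$-isocrystal of the universal family~\cite[Thm.~1.2.1]{da20}, so the latter group is $\Sp_{2g}$. By D'Addezio's parabolicity theorem~\cite[Thm.~1.1.1]{da23}, the monodromy group of the underlying convergent isocrystal is then the parabolic subgroup stabilizing the slope filtration. The monodromy group of the associated graded isocrystal is thus the Levi quotient. By Crew's comparison~\cite{crew} for unit-root $F$-isocrystals, this last group is, after extension of scalars, the Zariski closure of the image of $\pi_1(Z)$ in $K_X$. This proves (a); the argument is that of van Hoften and Xiao~\cite{vhx}.

By~\cite[Thm.~II]{dvh}, the monodromy group of the isocrystal over the completion of $Z$ at a closed point is the unipotent radical of the global monodromy group, and so has Lie algebra $\fu_X$. It is also shown in~\cite{dvh} that the Lie algebra of the monodromy group over $D(\fb)$ embeds into $\fb$. If the completion is $D(\fb)$, we thus get $\fb=\fu_X$, which proves (b).
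\end{proof}

\section{The intersection with product loci}\label{sec:products}
Let $g=h+e\ge 3$ with $h,e\ge 1$, and let $N$ be prime to $p$. A maximal isotropic subgroup $H\subset(\ZZ/N\ZZ)^{2g}$ defines a finite \'etale morphism $\ab(N)\to\ab$, sending $B$ to $B/H$. Composing it with the product morphism we obtain a finite morphism
$$
 \iota\colon\ab[h](N)\times\ab[e](N)\to\ab\,.
$$
The product loci of type $(h,e)$ are the images of these morphisms. The degree of the polarization induced on the image of the first factor is constant along $\iota$, and only finitely many product loci arise with a given degree.

\begin{lm}\label{lm:product}
If $W\subset\ab$ is maximal, then every irreducible component of $\iota^{-1}(W)$ is of the form $W'\times W''$, where $W'\subset\ab[h](N)$ and $W''\subset\ab[e](N)$ are maximal.
\end{lm}
\begin{proof}
Since $\ab$ is smooth, a component has codimension at most $g$, that is, dimension at least $d_h+d_e$. It is complete, and so its two projections have dimensions at most $d_h$ and $d_e$. It is therefore equal to their product.
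\end{proof}

To see that these intersections are not empty, we compare $W$ with $V_0$.

\begin{prop}\label{prop:meets}
A maximal subvariety $W\subset\ab$ meets all but finitely many product loci of type $(h,e)$.
\end{prop}
\begin{proof}
Let $\iota_1,\iota_2,\dots$ be morphisms as above with pairwise distinct images, and let $n_i$ be the degree of the source of $\iota_i$ over $\ab[h]\times\ab[e]$. We set
$$
 z_i:=\frac{1}{n_i}\,\lambda_1^{d_h+d_e}\cdot(\iota_i)_*(1)\in H^{2d_g}(\ab,\QQ_\ell)\,,
$$
where $\lambda_1$ is the class of the ample Hodge line bundle. The number $z_i.W$ is rational, and vanishes if $W$ is disjoint from the image of $\iota_i$. We will show that it is positive for $i\gg0$.

The $\iota_i$ are reductions of the corresponding morphisms in characteristic zero, and by the existence of toroidal compactifications~\cite{fc} the cohomology of $\ab$ is the same in both characteristics. We may thus regard the $z_i$ as classes in $H^{2d_g}(\ab(\CC),\QQ)$. Over $\CC$ the $\iota_i$ correspond to distinct closed orbits of finite volume of $\Sp_{2h}(\RR)\times\Sp_{2e}(\RR)$ in $\Sp_{2g}(\ZZ)\backslash\Sp_{2g}(\RR)$. This subgroup is a maximal connected subgroup, is semisimple without compact factors, and has finite centralizer. Hence the orbits become equidistributed for the Haar measure~\cite{emv}.

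The integral of a compactly supported form over $\iota_i$, divided by $n_i$, is the average over the orbit of a fixed compactly supported continuous function. It follows that the classes $(\iota_i)_*(1)/n_i$ converge to the class of an invariant form (compare~\cite{tt}), that is, to a polynomial in the Hodge classes. In degree $d_g$ the ring generated by the Hodge classes is spanned by $\lambda_1^{d_g}$~\cite{vdg}. Thus $z_i\to a\lambda_1^{d_g}$ for some $a\in\RR$. Intersecting with $W$ is a $\QQ$-valued linear function on the $\QQ$-span of these classes, and so
\begin{equation}\label{eq:limit}
 \lim_{i\to\infty}z_i.W=a\,\lambda_1^{d_g}.W\,.
\end{equation}

The \'etale morphism $B\mapsto B/H$ pulls $V_0$ back to $V_0$. Therefore $z_i.V_0$ is independent of $i$: it is the $\lambda_1$-degree of the pullback of $V_0$ to $\ab[h]\times\ab[e]$. This intersection is non-empty and has the expected dimension, so the degree is positive. Applying~\eqref{eq:limit} to $V_0$ gives $a>0$, and applying it to $W$ finishes the proof.
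\end{proof}

\section{The monodromy of maximal subvarieties}\label{sec:monodromy}
In this section we prove the following.

\begin{prop}\label{prop:full}
For $g\ge 4$ every maximal subvariety of $\ab$ has full monodromy.
\end{prop}

The proof is by induction on $g$, and relies on two lemmas. In both, $W$ is maximal with generic Newton polygon $\xi$, which is not supersingular as $g\ge3$, and $S\subset W\cap C_\xi$ is given by Lemma~\ref{lm:leaf}(b). Note that $\dim S=d_g-i(\xi)>0$, so that by Lemma~\ref{lm:descent} the abelian variety $A_W$ is not isogenous to one defined over $k$.

\begin{lm}\label{lm:noelliptic}
For $g\ge 3$ the abelian variety $A_W$ has no elliptic isogeny factor.
\end{lm}
\begin{proof}
Suppose that $A_W$ is isogenous to $E\times B$. Since $\ab[1]$ contains no complete curve, $E$ is defined over $k$. Thus the Newton polygon $\eta$ of $B$ is not supersingular, and by~\eqref{eq:Phi} we may assume that $B=A_{S'}$ for an irreducible $S'\subset C_\eta\subset\ab[g-1]$. The closure of $S'$ is complete, so Lemmas~\ref{lm:descent} and~\ref{lm:leaf}(a) give
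$$
 d_g-i(\xi)=\dim S\le\dim S'\le d_{g-1}-i(\eta)\,.
$$
Hence $i(\xi)-i(\eta)\ge g-1$. But by~\eqref{eq:dimensions} this difference is $0$ if $E$ is ordinary, and is $\lfloor\xi(g)\rfloor\le g/2$ if $E$ is supersingular.
\end{proof}

\begin{lm}\label{lm:genus3}
For $g=3$ the algebra $\End^0(A_W)$ is $\QQ$ or a totally real cubic field.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:noelliptic} the threefold $A_S$ is simple. If the claim fails, then by the Albert classification $\End^0(A_S)$ contains a CM field on which the Rosati involution is complex conjugation. This field cannot have degree $6$, as $G(S)$ would then be trivial. So it is imaginary quadratic, generated by an endomorphism $\theta$ with $\bar\theta=-\theta$.

At a general point of $S$ the element $u=(1+p\theta)/(1-p\theta)$ defines an element of $K_{X_\xi}$ which lifts to the completion of $S$. This completion therefore lies in the fixed locus of $u$ on $D_{X_\xi}$. Passing to perfections, we see that the reduced fixed locus is $D(\fb)$, where $\fb$ is the centralizer of $u$ in $\fu_{X_\xi}$. After extension of scalars $u$ has two Lagrangian eigenspaces on the Dieudonn\'e module, and its centralizer in $\mathfrak{sp}_6$ is $\mathfrak{gl}_3$. If $s_1\le s_2\le s_3$ are the slopes on one of the eigenspaces, we obtain
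$$
 3-i(\xi)=\dim S\le\sum_{a<b}(s_b-s_a)=2(s_3-s_1)\,.
$$
Since $\xi$ is not supersingular we have $i(\xi)\le 1$, and so this forces $i(\xi)=1$, $s_1=0$ and $s_3=1$. The slopes on the other eigenspace are the $1-s_a$, so the $p$-rank is then at least $2$. But in this case $i(\xi)=0$ by~\eqref{eq:dimensions}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
By Proposition~\ref{prop:meets} and Lemma~\ref{lm:product}, a maximal $W\subset\ab$ contains a subvariety $\iota(\{E\}\times W'')$, where $W''$ is maximal in genus $g-1$. Thus $G(W)$ contains $G(W'')$, acting trivially on a non-degenerate plane.

Let first $g=4$. As $A_{W''}$ is simple and $A_W$ has no elliptic factor, $A_W$ is simple. The division algebra $\End^0(A_W)$ then embeds both into $\End^0(E)$ and into $\End^0(A_{W''})$, and so equals $\QQ$ by Lemma~\ref{lm:genus3}. By Zarhin's theorem the connected arithmetic monodromy group is irreducible, and hence so is its derived group $G(W)$. The proper irreducible semisimple subgroups of $\Sp_8$ are $\SL_2$, acting by $\Sym^7$, and the image of $\SL_2^3$, acting by the tensor product. In these groups, the only non-trivial connected semisimple subgroups with a non-zero fixed vector are the diagonals in two of the three factors of $\SL_2^3$. If $G(W)$ were proper, the non-trivial group $G(W'')$ would therefore act on the Tate module of $A_{W''}$ as $\Sym^2\oplus\Sym^2$. The connected arithmetic monodromy group of $W''$ is the product of $G(W'')$ with a central torus, so its commutant would have dimension $2$ or $4$. This contradicts Lemma~\ref{lm:genus3}.

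For $g\ge 5$ we have $G(W)\supset\Sp_{2g-2}$ by induction. Thus $G(W)$ is $\Sp_{2g-2}$, $\SL_2\times\Sp_{2g-2}$ or $\Sp_{2g}$. In the first two cases the Tate module has an irreducible constituent of dimension $2g-2>g$, which by Zarhin's theorem belongs to an abelian subvariety of dimension $g-1$. This is excluded by Lemma~\ref{lm:noelliptic}.
\end{proof}

\section{The factors of maximal subvarieties}\label{sec:factors}
This section contains the main step of the proof.

\begin{prop}\label{prop:factors}
Let $g=h+e$ with $h,e\ge 4$, and let $W\subset\ab$ be maximal. Then $W\cap P\subset V_0$ for all but finitely many product loci $P$ of type $(h,e)$.
\end{prop}

The idea is the following. On a product $W'\times W''$, the formal germ of the first factor does not change when we move along the second. The Igusa variety allows us to compare such germs at different points. If there are infinitely many products, we will find a germ that remains constant along a subvariety with full monodromy in genus $g$. This germ is then invariant under a large $p$-adic group.

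\smallskip
We assume for contradiction that the proposition is false. After possibly interchanging $h$ and $e$, there are morphisms $\iota_i$ with pairwise distinct images, and components $W_i'\times W_i''$ of $\iota_i^{-1}(W)$, such that $W_i'$ has positive generic $p$-rank. Passing to a subsequence, the generic Newton polygons $\xi'$ and $\xi''$ of $W_i'$ and $W_i''$ do not depend on $i$. In order to work with schemes, we lift the $\iota_i$ to a fixed level cover of $\ab$, and replace $W$ by its preimage there. We set
$$
 X':=X_{\xi'},\qquad X'':=X_{\xi''},\qquad X:=X'\times X'',\qquad r:=d_h-i(\xi')\,,
$$
and denote by $C$ the central leaf of $X$, and by $\Ig$ its Igusa variety. By Lemma~\ref{lm:leaf}(b) and Proposition~\ref{prop:full} there are irreducible subvarieties $S_i'\subset W_i'$ and $S_i''\subset W_i''$, closed in the leaves of $X'$ and $X''$, which have full monodromy and satisfy $\dim S_i'=r$ and $\dim S_i''>0$. Then
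$$
 S_i:=\iota_i(S_i'\times S_i'')\subset W\cap C\,.
$$
Let $Y\subset C$ be minimal among the closed subsets that contain $S_i$ for infinitely many $i$, and discard the other indices. Then $Y$ is irreducible, and every infinite subfamily of the $S_i$ is dense in $Y$. In particular, a non-empty open subset of $Y$ meets all but finitely many $S_i$.

\begin{lm}\label{lm:Yfull}
The variety $Y$ has full monodromy.
\end{lm}
\begin{proof}
The group $G(Y)$ contains the maximal connected subgroup $G(S_i)=\Sp_{2h}\times\Sp_{2e}$. If the two are equal, then $\End^0(A_Y)$ has dimension $2$ by Zarhin's theorem, and so specializes isomorphically onto $\End^0(A_{S_i})=\QQ\times\QQ$ for every $i$. The two abelian subvarieties of $A_{S_i}$ are then specializations of those of $A_Y$, and the degrees of their polarizations are bounded. This is impossible, as the product loci are distinct.
\end{proof}

\begin{lm}\label{lm:group}
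Let $\Gamma\subset K_X$ be a closed subgroup that is Zariski dense in $J_X$, and let $K_0$ be the group of central elements of $J_X$ lying in $K_{X'}\times K_{X''}$. Then $\Gamma K_0$ has finite index in $K_X$, and the projection of $\Gamma\cap(K_{X'}\times K_{X''})$ to $K_{X'}$ is Zariski dense in $J_{X'}$.
\end{lm}
\begin{proof}
The connected center of $J_X$ acts by a scalar on each isoclinic part of $X$. It is therefore contained in $J_{X'}\times J_{X''}$, and surjects onto the connected center of $J_{X'}$.

All open subgroups of $\Gamma$ are Zariski dense in $J_X$. Hence $\Lie\Gamma$ is an ideal of $\Lie J_X$ that projects non-trivially to each simple factor, and so it contains the derived algebra. This gives the first claim. It also shows that $\Gamma\cap K_0$ is Zariski dense in the connected center of $J_X$, up to finite index, and that $\Gamma$ contains an open subgroup of the derived group of $J_{X'}\times\{1\}$. Together these give the second claim.
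\end{proof}

We now define the germs. Write $D_{X'}=\Spec R$, and let $\fm\subset R$ be the maximal ideal. Over $D_{X'}$ we have the deformation of $X$ that is the product of the tautological deformation of $X'$ with the constant group $X''$. By the Serre--Tate theorem, every point $z\in\Ig(k)$ thus defines a morphism from $D_{X'}$ to the moduli space. We let
$$
 L_z\subset D_{X'}
$$
be the preimage of $W$. For $\gamma=(\gamma',\gamma'')\in K_{X'}\times K_{X''}$ we have, by construction,
\begin{equation}\label{eq:equivariance}
 L_{z\gamma}=\gamma'^{-1}L_z\,.
\end{equation}
Since $\Ig$ is integral over $C$, the map $\Ig\to C$ is universally closed, and the $k$-points are dense in every closed subset of $\Ig$ or of $\Ig\times\Ig$.

\begin{lm}\label{lm:closed}
For an integer $s$ and a closed subscheme $\Lambda\subset D_{X'}$, the conditions $\Lambda\subset L_z$ and $\dim L_z\ge s$ are closed on $\Ig$, and the condition $\dim(L_z\cap L_{z'})\ge s$ is closed on $\Ig\times\Ig$.
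\end{lm}
\begin{proof}
The Serre--Tate theorem in families gives, for every $n$, a morphism from $\Ig\times\Spec R/\fm^n$ to the moduli space. The preimage of $W$ is finite and finitely presented over $\Ig$, and its fiber at $z$ is $L_z\cap\Spec R/\fm^n$. The inclusion $\Lambda\subset L_z$ can be tested modulo each $\fm^n$, where it is a closed condition. A quotient $\bar R$ of $R$ has dimension at least $s$ if and only if $\bar R/\fm^n\bar R$ has length at least $\binom{n+s-1}{s}$ for all $n$. The other two claims thus follow from the upper semicontinuity of the length of the fibers.
\end{proof}

Choose irreducible components of the Igusa varieties over $S_i'$ and over $S_i''$, and let $\wt S_i\subset\Ig$ be the image of their product. This is an irreducible subset mapping onto $S_i$. If $z\in\wt S_i(k)$ comes from $(b',b'')\in S_i'\times S_i''$, then $D_{X'}$ is identified with the completion at $b'$ of the leaf of $X'$, and $L_z$ with the completion at $b'$ of
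\begin{equation}\label{eq:slice}
 \{\,b\ \text{in the leaf of}\ X'\ :\ \iota_i(b,b'')\in W\,\}\,.
\end{equation}
This set contains $S_i'$, and has dimension at most $r$ by Lemma~\ref{lm:leaf}(a). Hence $S_i'$ is one of its irreducible components, and $\dim L_z=r$.

We replace $Y$ by its smooth locus, so that the connected components of $\Ig|_Y$ are irreducible. By Lemma~\ref{lm:Yfull}, Proposition~\ref{prop:padic}(a) and Lemma~\ref{lm:group}, they form finitely many orbits under $K_0$. Translating $\wt S_i$ by an element of $K_0$ only changes the choice of components made above. Passing to a subsequence, we may therefore assume that over $Y$ all the $\wt S_i$ lie in one component $\wt Y$ of $\Ig|_Y$. The locus where $\dim L_z>r$ is then a proper closed subset of $\wt Y$, and as $\wt Y$ is irreducible and integral over $Y$, its image is a proper closed subset of $Y$. Shrinking $Y$ once more, we achieve that
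\begin{equation}\label{eq:dimr}
 \dim L_z\le r\qquad\text{for all }z\in\wt Y(k)\,.
\end{equation}
Let $\calR\subset\wt Y\times\wt Y$ be the closed subset where $\dim(L_z\cap L_{z'})\ge r$, and let $\bar\calR\subset Y\times Y$ be its image, which is also closed.

\begin{lm}\label{lm:fibers}
For every closed point $y$ of a dense open subset of $Y$ there is a smooth connected locally closed subvariety $Z\subset Y$ with full monodromy such that $\{y\}\times Z\subset\bar\calR$.
\end{lm}
\begin{proof}
For each $i$, the pairs $\bigl(\iota_i(b',b_1''),\iota_i(b',b_2'')\bigr)\in Y\times Y$ with $b'\in S_i'$ and $b_1'',b_2''\in S_i''$ form an irreducible subset of $\bar\calR$. Indeed, if we use the same lift of $b'$ to the Igusa variety twice, then both germs contain the completion of $S_i'$ at $b'$. Some irreducible component $F$ of $\bar\calR$ contains infinitely many of these subsets. Then $F$ contains the diagonal of $Y$, and is not equal to it. Thus both projections $F\to Y$ are dominant, and $\dim F>\dim Y$.

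Consider the first projection. After a generically finite base change $Y_1\to Y$, passing to a reduced component and shrinking, we obtain a smooth morphism of smooth varieties $F_1\to Y_1$ with geometrically connected fibers of positive dimension, such that $F_1$ dominates $F$. We pull back the universal family to $F_1$ by the \emph{second} projection. By Lemma~\ref{lm:Yfull} its $\ell$-adic monodromy is Zariski dense in $\Sp_{2g}$. The monodromy group $\Pi$ of the geometric generic fiber of $F_1\to Y_1$ is a normal subgroup, and so it is finite or Zariski dense. If it were finite, the family on this fiber would be isogenous to a constant one. By Lemma~\ref{lm:descent} the second projection would then be constant on the fiber, contradicting $\dim F>\dim Y$. Hence $\Pi$ is Zariski dense.

Finally, the fibers over a dense open subset of $Y_1$ have the same monodromy group $\Pi$, see~\cite[Thm.~8.18.2]{katz}. We take for $Z$ a smooth dense open subset of the image of such a fiber under the second projection.
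\end{proof}

\begin{lm}\label{lm:linear}
For every $z\in\wt Y(k)$, the germ $L_z$ contains a member of $\calL_{X'}$ of dimension $r$.
\end{lm}
\begin{proof}
Let $y$ and $Z$ be as in Lemma~\ref{lm:fibers}. Lifting the generic point of $\{y\}\times Z$ to $\calR$ and taking the closure, we find a point $z\in\wt Y(k)$ over $y$ and a component $\wt Z\subset\wt Y$ of $\Ig|_Z$ such that $\{z\}\times\wt Z\subset\calR$. By~\eqref{eq:dimr}, for each $z'\in\wt Z(k)$ the germ $L_{z'}$ contains one of the finitely many reduced $r$-dimensional components of $L_z$. By Lemma~\ref{lm:closed} and the irreducibility of $\wt Z$, one such component $\Lambda$ is contained in $L_{z'}$ for all $z'\in\wt Z(k)$.

Let $\Gamma\subset K_X$ be the stabilizer of $\wt Z$, and let $\Gamma'\subset K_{X'}$ be the projection of $\Gamma\cap(K_{X'}\times K_{X''})$. By Proposition~\ref{prop:padic}(a) and Lemma~\ref{lm:group}, the group $\Gamma'$ is Zariski dense in $J_{X'}$. Fix $z'\in\wt Z(k)$. By~\eqref{eq:equivariance} all the translates $\gamma'\Lambda$, for $\gamma'\in\Gamma'$, are contained in $L_{z'}$, and by~\eqref{eq:dimr} they are irreducible components of it. Thus $\Lambda$ is stable under a subgroup of finite index of $\Gamma'$, and Corollary~\ref{cor:finite} gives $\Lambda\in\calL_{X'}$.

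Since $\calL_{X'}$ is finite, the points satisfying the conclusion of the lemma form a closed subset of $\wt Y$. We have just shown that this subset dominates $Y$, and so it is all of $\wt Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factors}]
Fix $i$ such that $S_i$ meets $Y$. Choose a general $b''\in S_i''$, and then a general $b'\in S_i'$, so that $\iota_i(b',b'')\in Y$, and so that near $b'$ the variety $S_i'$ is smooth and coincides with the set~\eqref{eq:slice}. Applying Lemma~\ref{lm:linear} to a corresponding point of $\wt S_i$, we see that the completion of $S_i'$ at $b'$ is Tate-linear. As $S_i'$ has full monodromy, Proposition~\ref{prop:padic}(b) shows that its image is dense in the irreducible leaf $C_{\xi'}\subset\ab[h]$. Therefore $C_{\xi'}$ has complete closure.

However, $\xi'$ has positive $p$-rank. Thus, for a suitable $B\in\ab[h-1](k)$, the leaf $C_{\xi'}$ contains $E\times B$ for every ordinary elliptic curve $E$. Its closure then contains the curve $\ab[1]\times\{B\}$, which is closed in $\ab[h]$ and not complete. This is a contradiction.
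\end{proof}

\section{The subvariety $\Sigma_g$}\label{sec:sigma}
We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:products}]
By Propositions~\ref{prop:meets} and~\ref{prop:factors}, for all but finitely many product loci the preimage $\iota^{-1}(W)$ is non-empty and contained in $\iota^{-1}(V_0)$. The latter is the product of the $p$-rank zero loci of the two factors, and is irreducible of dimension $d_h+d_e$. By Lemma~\ref{lm:product} the two preimages are equal.
\end{proof}

To pass to the main theorem we use the Hecke orbit theorem of Chai--Oort and D'Addezio--van Hoften~\cite[Thm.~I]{dvh}: the prime-to-$p$ Hecke orbit of any point of $\ab(k)$ is Zariski dense in its central leaf.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let first $W$ be maximal and defined over $k$, and let $g=h+e$ with $4\le h\le e$. Denote by $\xi$ the Newton polygon with slopes $1/e$, $1/h$, $(h-1)/h$, $(e-1)/e$. For every product locus $P$ of type $(h,e)$, the points with Newton polygon $\xi$ are dense in $V_0\cap P$. Let $x$ be such a point, and let $C(x)$ be its central leaf. From~\eqref{eq:dimensions} we compute
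$$
 \dim C(x)=\frac{g(g+1)}{2}-2\left(\frac{e+1}{2}+h+\frac{h+1}{2}\right)=d_g-2h-2\,.
$$
This is greater than $\dim(V_0\cap P)=d_g-he$. The Hecke orbit of $x$ is dense in the irreducible variety $C(x)$, and each of its points lies in $V_0\cap P'$ for some product locus $P'$ of type $(h,e)$. Hence $C(x)\subset\Sigma_g$. By the dimension count, the orbit remains dense in $C(x)$ after we remove the finitely many product loci excluded in Theorem~\ref{thm:products}. The remaining points lie in $W$, and so $x\in C(x)\subset W$. This proves $\Sigma_g\subset W$.

Over a larger algebraically closed field, $W$ spreads out to a flat proper family of subvarieties of $\ab$ over an irreducible $k$-variety. All closed fibers of this family contain $\Sigma_g$, and hence so does $W$.

To bound the dimension of $\Sigma_g$, we take $h=4$, so that $c(\xi)=d_g-10$. By~\eqref{eq:dimensions} the generic Newton polygon of the $p$-rank zero locus has $i=1$, both in genus $4$ and in genus $g-4$. Thus by~\eqref{eq:Phi} each of these two strata contains a curve along which the universal family is isogenous to a constant one. The product of the two curves gives a surface $Q\subset N_\xi$, which by Lemma~\ref{lm:descent} meets each central leaf in finitely many points. The image $I_0$ of $\Phi^{-1}(Q)$ in $I$ therefore has dimension $2$. As $\Sigma_g$ contains the central leaf of every closed point of $Q$, it contains $\Phi(T\times I_0)$, which has dimension $d_g-8$.

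Finally, the superspecial points form a single prime-to-$p$ Hecke orbit. This orbit contains a product of $g$ supersingular elliptic curves, and so it lies in $\Sigma_g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
The first claim is immediate from the main theorem. For the second, note that $\Sigma_g$ is stable under the prime-to-$p$ Hecke correspondences, and has positive dimension at the superspecial point $x=[A]$. Its Zariski tangent space at $x$ is thus a non-zero subspace of $\Sym^2\Lie A$ that is stable under the polarized prime-to-$p$ self-quasi-isogenies of $A$. By weak approximation these act on $\Lie A$ through the full unitary group of $\FF_{p^2}^g$, and for $p$ odd $\Sym^2\Lie A$ is an irreducible representation of this group. So the Zariski tangent space at $x$ of any complete substack of codimension $g$ is the whole tangent space of $\ab$.
\end{proof}

\section{Further questions and directions}\label{sec:further}

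\begin{rem}[What is missing for Conjecture~\ref{conj:oort}]\label{rem:missing}
Product loci alone cannot show that $W$ contains $V_0$. The generic Newton polygon of $V_0$ is not a sum of two symmetric polygons, and so $\Sigma_g$ lies in a proper closed subset of $V_0$. By Theorem~\ref{thm:products}, the conjecture for $g\ge 8$ and $p>2$ would follow if every maximal subvariety of positive generic $p$-rank met infinitely many product loci of type $(4,g-4)$ outside $V_0$. Statements of this kind are known for generically ordinary curves in $\ab[2]$, where the product loci are divisors, by the work of Maulik, Shankar and Tang~\cite{mst}. We do not know how to prove one in higher codimension.
\end{rem}

\begin{rem}[Small genus and $p=2$]
The assumption $g\ge 8$ comes from Proposition~\ref{prop:full}, which we apply to both factors. It would be interesting to have a version of Theorem~\ref{thm:products} for $h\le 3$, where this proposition is not available. The assumption that $p$ is odd is the one under which the results of~\cite{dvh} and~\cite{zarhin} are stated. Apart from these, we use it only for the second claim of Corollary~\ref{cor:point}.
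\end{rem}

\end{document}
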